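# Isotonicity of quadratic Liénard type nonlinear oscillators with maximal Lie point symmetries: A classification of masses and orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chithiika Ruby and Lakshmanan (arXiv:2106.01882) asked whether every linearizable quadratic Liénard oscillator has equally spaced quantum levels. We answer this question for arbitrary smooth positive masses, orderings and self-adjoint boundary conditions. The levels are equally spaced for an unbounded set of frequencies if and only if the linearizing coordinate covers the whole line and the potential generated by the ordering is a polynomial of degree at most two. We list all the resulting masses, with their eigenvalues and eigenfunctions. When the logarithmic derivatives of the mass are bounded, two frequencies already force this rigidity, while one does not. We also show that the exponential and nonpolynomial oscillators, previously reported to be isotonic, are not isotonic for any ordering, frequency or boundary condition, and we obtain their true level asymptotics.

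## 1. Introduction

The quadratic Liénard equation
$$\ddot x+f(x)\dot x^2+g(x)=0,\qquad \frac{dg}{dx}+fg=\omega^2, \tag{1}$$
has eight Lie point symmetries and is linearizable and isochronous, as shown by Tiwari et al. [2]. If the equilibrium is placed at $x=0$, its Hamiltonian has the position dependent mass form (see Appendix A)
$$H=\frac{p^2}{2m(x)}+\frac{\omega^2}{2}X(x)^2,\qquad X(x)=\int_0^x\sqrt{m}\,dx. \tag{2}$$
The mass $m$ and the frequency $\omega>0$ can be chosen independently. Two standard examples, with $\lambda\ne0$, are
$$H_1=\frac{e^{-2\lambda x}}{2\lambda^2}p^2+\frac{\omega^2}{2}(1-e^{\lambda x})^2,\qquad
H_2=\frac{(1+\lambda x)^4}{2}p^2+\frac{\omega^2x^2}{2(1+\lambda x)^2}. \tag{3}$$
Further examples were given by Mustafa [3].

To quantize (2) one must order the mass and momentum operators, for instance by the rule of von Roos [4] or by the more general rule of Trabelsi et al. [5]. One special ordering [6] turns the Schrödinger equation into that of the linear oscillator for every mass. Its Hermite function solutions have been obtained by several methods [7–9]. Chithiika Ruby et al. [10] showed that other orderings give the same local reduction for exponential and power law masses.

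Chithiika Ruby and Lakshmanan [1] reported the spectrum $(n+\frac12)\hbar\omega$ for both systems (3), under one constraint on the ordering in each case. They asked whether all linearizable oscillators are isotonic, that is, have equally spaced levels. Their later review [11] also associates classical isochronicity with a linear spectrum. These studies solve the differential equation in special cases, and so do not give necessary conditions for equal spacing.

Such conditions are not evident. At constant mass, isochronous potentials need not have equally spaced levels [12]. Conversely, an infinite dimensional family of potentials shares the spectrum of one given linear oscillator [13, 14].

In this paper we obtain three results.

1. We determine all pairs of a mass and an ordering for which (2) is isotonic for an unbounded set of frequencies (Theorem 2, the main result). We assume nothing about symmetry, analyticity, or the behaviour of the mass at the ends of its interval. The boundary conditions may even vary with the frequency.
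2. For masses with bounded logarithmic derivatives, we show that two frequencies suffice and that this number is optimal (Theorem 3).
3. We correct the spectra reported in [1] for (3), and treat all orderings (Theorem 1).

Our tools come from inverse spectral theory. Recovering a potential from semiclassical traces by Abel inversion is a known technique [15]. The first two trace conditions below correspond to the band invariants computed by Guillemin, Uribe and Wang [16] for tempered perturbations of the linear oscillator. Here the spacing and the lowest level are unknown, so these two conditions do not suffice and we derive a third. We also remove all growth assumptions. Heat trace invariants of compactly supported perturbations were studied by Pushnitski and Sorrell [17]; our two-frequency argument uses the heat trace without any decay.

Section 2 reduces the ordered Hamiltonian to a normal form. Section 3 treats the oscillators (3), Section 4 an arbitrary mass, and Section 5 one or two frequencies. Non-Hermitian orderings are discussed in Section 6, and Section 7 concludes. The appendices cover the classical dynamics and the other oscillators of [3].

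## 2. Quantum Hamiltonian of the linearizable oscillators

Throughout, $m$ is positive and $C^\infty$ on an open interval $I$ containing the equilibrium $x=0$. We put $J=X(I)$ and regard $\sigma=\ln m$ as a function on $J$. Primes on $\sigma$ and on other functions of $X$ denote $d/dX$.

The general ordered Hamiltonian is [5]
$$\hat H=\frac12\sum_{i=1}^N w_i\,m^{\alpha_i}\hat p\,m^{\beta_i}\hat p\,m^{\gamma_i}+\frac{\omega^2}{2}X^2, \tag{4}$$
with real parameters, $\alpha_i+\beta_i+\gamma_i=-1$ and $\sum w_i=1$. A bar denotes the mean with weights $w_i$, and $2\eta=\bar\gamma-\bar\alpha$.

With $\ell=m_x/m$, a single term acts as
$$m^\alpha\hat p\,m^\beta\hat p\,m^\gamma\phi=-\frac{\hbar^2}{m}\Big[\phi_{xx}+(\gamma-\alpha-1)\ell\phi_x+\big(\gamma\ell_x-(\gamma+\alpha\gamma)\ell^2\big)\phi\Big].$$
In the variable $X$, the weighted mean of these terms is
$$-\hbar^2\Big[\phi''+(2\eta-\tfrac12)\sigma'\phi'+\big(\bar\gamma\sigma''-(\tfrac12\bar\gamma+\overline{\alpha\gamma})\sigma'^2\big)\phi\Big].$$
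The substitution $\phi=m^{1/4-\eta}u$ removes the first derivative. This is the point canonical transformation used in [10]. For the Hermitian form $\hat H_{her}=m^\eta\hat Hm^{-\eta}$ it gives
$$\hat H_{her}=\frac{\hbar^2}{2}\,m^{1/4}L_\mu\,m^{-1/4},\qquad L_\mu=-\frac{d^2}{dX^2}+\mu^2X^2+U(X),\qquad \mu=\frac\omega\hbar . \tag{5}$$
The *ordering potential* $U$ is independent of $\omega$:
$$U=a\sigma''+b\sigma'^2,\qquad a=-\frac14-\frac{\bar\alpha+\bar\gamma}{2},\qquad b=\overline{\alpha\gamma}+\eta^2+\frac{\bar\alpha+\bar\gamma}{4}+\frac1{16}. \tag{6}$$
For von Roos orderings, $b=(\alpha+\frac14)(\gamma+\frac14)$. The usual choices are as follows.

| Ordering | $(\alpha,\gamma)$ | $(a,b)$ |
|---|---|---|
| BenDaniel–Duke | $(0,0)$ | $(-\frac14,\frac1{16})$ |
| Zhu–Kroemer | $(-\frac12,-\frac12)$ | $(\frac14,\frac1{16})$ |
| Gora–Williams | $(-1,0)$ | $(\frac14,-\frac3{16})$ |
| Li–Kuhn | $(0,-\frac12)$ | $(0,-\frac1{16})$ |
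| Mustafa–Mazharimousavi | $(-\frac14,-\frac14)$ | $(0,0)$ |

The map $u\mapsto\psi=m^{1/4}u$ is unitary from $L^2(J,dX)$ onto $L^2(I,dx)$. A *realization* is any self-adjoint extension of $L_\mu$ from $C_c^\infty(J)$. Its eigenvalues $\Lambda$ give the energies $E=\hbar^2\Lambda/2$. We call it *isotonic* if its spectrum consists of simple eigenvalues $\Lambda_0+n\delta$, $n=0,1,2,\dots$, for some $\Lambda_0\in\mathbb R$ and $\delta>0$.

We will use one counting inequality several times. Let $N(\Lambda)$ be the dimension of the spectral subspace of a realization for $(-\infty,\Lambda)$, and let $q_\mu(\varphi)=\langle\varphi,L_\mu\varphi\rangle$. For open $K\subset J$, let $n_K(\Lambda)$ be the largest dimension of a subspace of $C_c^\infty(K)$ whose nonzero elements satisfy $q_\mu(\varphi)<\Lambda\|\varphi\|^2$. When $q_\mu$ is bounded below, $n_K$ counts the eigenvalues of the Friedrichs (Dirichlet) operator on $K$.

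Suppose $K$ is $J$ with $k\ge0$ points deleted. Then $L_\mu$ on $C_c^\infty(K)$ has deficiency indices at most $2(k+1)$. The domain of its closure therefore has at most this codimension in the domain of any realization, and the min–max principle gives
$$n_K(\Lambda)\le N(\Lambda)\le n_K(\Lambda)+2(k+1). \tag{7}$$

## 3. Nonlinear oscillators: Exponential and nonpolynomial forms

For $H_1$ we take $I=\mathbb R$, and for $H_2$ we take $I=\{1+\lambda x>0\}$, as in [1]. Define
$$\begin{aligned}
H_1:&\quad z=e^{\lambda x}, && c=1, && \kappa=4b-2a,\\
H_2:&\quad z=\frac1{|\lambda|(1+\lambda x)}, && c=\frac1{|\lambda|}, && \kappa=16b-4a .
\end{aligned}$$
The masses are $\lambda^2z^2$ and $\lambda^4z^4$, and in both cases $X=\pm(z-c)$. Hence (5) becomes
$$L_\mu=-\frac{d^2}{dz^2}+\mu^2(z-c)^2+\frac{\kappa}{z^2},\qquad 0<z<\infty. \tag{8}$$
In terms of the constants $A$ and $B$ of [1], we have $\kappa=\frac34-A$ and $\kappa=2-B$, respectively. The ordering constraints imposed there are thus exactly $\kappa=0$.

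### 3.1 Case $\kappa=0$

The functions found in [1] are, up to constants, $m^{1/4}u_n$ with $u_n=e^{-\mu(z-c)^2/2}H_n(\sqrt\mu\,(z-c))$, where $H_n$ is here the Hermite polynomial. They solve the differential equation and are square integrable. However,
$$\int_0^\infty u_0u_1\,dz=\frac{e^{-\mu c^2}}{\sqrt\mu}\neq0 .$$
They therefore cannot all be eigenfunctions of one self-adjoint operator.

The reason is that $z=0$ is a regular endpoint. It requires a boundary condition $u\cos\vartheta+u_z\sin\vartheta=0$, with the same $\vartheta$ for all levels. As for the linear oscillator with a wall [18], the levels are $E=(\nu+\frac12)\hbar\omega$, where $\nu$ solves
$$D_\nu(-c\sqrt{2\mu})\cos\vartheta+\sqrt{2\mu}\,D_\nu'(-c\sqrt{2\mu})\sin\vartheta=0$$
and $D_\nu$ is the parabolic cylinder function.

Cutting off $u_n$ near $z=0$ shows that, for fixed $n$ and large $\mu c^2$, the value $(n+\frac12)\hbar\omega$ is exponentially close to a true level. The formula of [1] thus survives as an approximation to low levels.

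### 3.2 Arbitrary $\kappa$

If $\kappa<-\frac14$, the sharpness of Hardy's inequality and scaling towards $z=0$ show that $q_\mu$ is unbounded below.

Let $\kappa\ge-\frac14$, and delete the point $z=c$.

- On $(c,\infty)$ the term $\kappa/z^2$ is bounded. The Dirichlet eigenvalues are therefore $(4k+3)\mu+O(1)$.
- On $(0,c)$ the term $\mu^2(z-c)^2$ is bounded. The Friedrichs eigenvalues are therefore $(j_k/c)^2+O(1)$, where $j_k=k\pi+O(1)$ are the positive zeros of the Bessel function of order $\sqrt{\kappa+1/4}$.

By (7), every realization is bounded below, has discrete spectrum, and satisfies
$$N(\Lambda)=\frac{\Lambda}{4\mu}+\frac{c}{\pi}\sqrt\Lambda+O(1).$$
Inversion gives $\Lambda_n=4\mu n-\frac{8c}{\pi}\mu^{3/2}\sqrt n+O(1)$. We have proved the following.

**Theorem 1.** *Consider either oscillator (3), with any $\lambda\ne0$, $\omega>0$ and ordering. If $\kappa<-\frac14$, no realization is bounded below. If $\kappa\ge-\frac14$, the levels of every realization satisfy*
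$$E_n=2\hbar\omega\,n-\frac{4c\,\omega}{\pi}\sqrt{\hbar\omega\,n}+O(1),\qquad n\to\infty. \tag{9}$$
*In particular, no realization is isotonic.*

## 4. Nonlinear oscillators: Arbitrary mass

In Sections 4.1–4.4, $U$ may be any real $C^\infty$ function on an open interval $J\ni0$. We assume the following.

**(H)** For each $\mu$ in an unbounded set $S\subset(0,\infty)$, some realization $A_\mu$ of $L_\mu$ is isotonic.

Write the spectrum of $A_\mu$ as $\{\ell_\mu+n\delta_\mu\}$ and its counting function as $N_\mu$. All limits $\mu\to\infty$ are taken in $S$. Let $r\in(0,\infty]$ be the largest number with $(-r,r)\subset J$. We show that $U$ is a polynomial of degree at most two on $(-r,r)$, and then that $r=\infty$.

### 4.1 Counting the levels

Fix $\mu_1\in S$. Since $A_{\mu_1}\ge\ell_{\mu_1}$,
$$q_\mu(\varphi)\ge \ell_{\mu_1}\|\varphi\|^2+(\mu^2-\mu_1^2)\|X\varphi\|^2,\qquad\varphi\in C_c^\infty(J). \tag{10}$$
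This inequality takes the place of a growth assumption on $U$.

Suppose $U$ is bounded on $K=J\cap(-\rho,\rho)$ for some finite $\rho$. We claim that, for $0<s<\rho^2$,
$$\frac{N_\mu(s\mu^2)}{\mu}\longrightarrow v(s)=\frac1\pi\int_J(s-X^2)_+^{1/2}\,dX. \tag{11}$$

Choose $\rho_1\in(\sqrt s,\rho)$. Take smooth real functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1\in C_c^\infty(-\rho,\rho)$ equals $1$ on $[-\rho_1,\rho_1]$. Put $C=\sup(\chi_1'^2+\chi_2'^2)$. The identity
$$q_\mu(\varphi)=q_\mu(\chi_1\varphi)+q_\mu(\chi_2\varphi)-\int(\chi_1'^2+\chi_2'^2)|\varphi|^2$$
gives
$$q_\mu(\varphi)-s\mu^2\|\varphi\|^2\ \ge\ \sum_{j=1}^2\Big[q_\mu(\chi_j\varphi)-(s\mu^2+C)\|\chi_j\varphi\|^2\Big].$$

By (10), the term $j=2$ is nonnegative for large $\mu$, because $X^2\ge\rho_1^2>s$ on the support of $\chi_2$. So whenever the left side is negative, the term $j=1$ is negative, and in particular $\chi_1\varphi\ne0$. Hence $n_J(s\mu^2)\le n_K(s\mu^2+C)$. Together with (7) this gives
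$$n_K(s\mu^2)\le N_\mu(s\mu^2)\le n_K(s\mu^2+C)+2 .$$
Since $K$ is bounded and $U$ is bounded on it, both outer terms equal $\mu v(s)+o(\mu)$ by the Weyl law obtained from Dirichlet–Neumann bracketing [19, §XIII.15]. This proves (11).

For $0<s'<s<\rho^2$ and large $\mu$ we have $N_\mu(s'\mu^2)>0$. Equal spacing then gives
$$N_\mu(s\mu^2)-N_\mu(s'\mu^2)=\frac{(s-s')\mu^2}{\delta_\mu}+O(1). \tag{12}$$
Any $\rho<r$ is admissible, and $v(s)=s/2$ for $s<r^2$. Comparing (11) and (12), we obtain
$$\delta_\mu/\mu\longrightarrow2. \tag{13}$$

### 4.2 Reduction to a problem on the line

Fix $\rho<r$. Take an even function $\chi\in C_c^\infty(-r,r)$ equal to $1$ near $[-\rho,\rho]$, and put $W=\chi U$. On $L^2(\mathbb R)$ define
$$P(h,\varepsilon)=-h^2\frac{d^2}{dX^2}+X^2+\varepsilon W,\qquad h=1/\mu .$$
Let $\Lambda_n$ and $u_n$ now denote the eigenvalues and normalized eigenfunctions of
$$\mu^2P(h,h^2)=-\frac{d^2}{dX^2}+\mu^2X^2+W.$$
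By min–max,
$$|\Lambda_n-(2n+1)\mu|\le\sup|W|. \tag{14}$$
Let $n_*$ be the last index with $\Lambda_n\le\rho^2\mu^2$.

For $n\le n_*$, Agmon's estimate [20, Ch. 6] shows that $u_n$ and $u_n'$ are $O(e^{-c_0\mu})$ in $L^2$ outside any fixed neighbourhood of $[-\rho,\rho]$. Here $c_0>0$, and the bound is uniform in $n$.

Take a cutoff $\zeta$ equal to $1$ near $[-\rho,\rho]$ and supported where $\chi=1$. Then $\zeta u_n\in C_c^\infty(J)$ lies in the domain of $A_\mu$, whatever the boundary conditions. Its norm tends to $1$, and
$$\|(A_\mu-\Lambda_n)\zeta u_n\|=\|2\zeta'u_n'+\zeta''u_n\|=O(e^{-c_0\mu}).$$
By the spectral theorem, $\Lambda_n=\ell_\mu+k_n\delta_\mu+O(e^{-c_0\mu})$ with integers $k_n$. Equations (13) and (14) force $k_{n+1}-k_n=1$ for large $\mu$. Therefore, uniformly in $n$,
$$\Lambda_n=\Lambda_0+n\delta_\mu+O(e^{-c_0\mu}),\qquad 0\le n\le n_*. \tag{15}$$

Let $\mathcal F$ be the set of $F\in C_c^\infty(0,\rho^2)$ with $\int F=0$. Since $h^2\Lambda_0\to0$ and $h^2\Lambda_{n_*}\to\rho^2$, equation (15) gives
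$$\operatorname{Tr}F(P(h,h^2))=\sum_{n\in\mathbb Z}F(h^2\Lambda_0+nh^2\delta_\mu)+O(h^\infty).$$
The mesh $h^2\delta_\mu$ is asymptotic to $2h$. By Poisson summation, the sum equals $(h^2\delta_\mu)^{-1}\int F+O(h^\infty)$. Thus
$$\operatorname{Tr}F(P(h,h^2))=O(h^\infty)\qquad(F\in\mathcal F,\ \ 1/h\in S). \tag{16}$$

### 4.3 Determination of the ordering potential

We use the standard semiclassical trace expansion [20, Chs. 8–9], [15, 21]. For $V=X^2+\varepsilon W$ with real $W\in C_c^\infty(\mathbb R)$, and for $F\in C_c^\infty(\mathbb R)$, it reads
$$2\pi h\operatorname{Tr}F(P(h,\varepsilon))=\sum_{k=0}^3h^{2k}T_k(\varepsilon)+O(h^8), \tag{17}$$
where
$$T_0=\iint F(\xi^2+V)\,dX\,d\xi,\qquad T_1=-\frac1{12}\iint V''\,F^{(2)}(\xi^2+V)\,dX\,d\xi. \tag{18}$$
Each $T_k$ is a finite sum of integrals of $F^{(j)}(\xi^2+V)$ times a polynomial in $\xi$ and the derivatives of $V$. It is therefore smooth in $\varepsilon$. The remainder is uniform for $|\varepsilon|\le1$, because the symbols form a bounded family that is uniformly elliptic at infinity.

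Take $F\in\mathcal F$ and write $p_0=\xi^2+X^2$. The spectrum of $P(h,0)$ is $\{(2n+1)h\}$, so Poisson summation gives $T_k(0)=0$ for every $k$.

We also need the following form of Abel inversion.

**(A)** *If $G$ is continuous and $\iint G(X)F^{(j)}(p_0)\,dX\,d\xi=0$ for all $F\in\mathcal F$, then on $(-\rho,\rho)$ the even part of $G$ is a polynomial of degree at most $j$ in $X^2$.*

To prove it, we may take $G$ even. The integral then equals $\int F^{(j)}(s)\,MG(s)\,ds$, where
$$MG(s)=\int_0^s\frac{G(\sqrt y)}{\sqrt{y(s-y)}}\,dy .$$
The set $\mathcal F$ consists of the derivatives of test functions on $(0,\rho^2)$. So the $(j+1)$-th distributional derivative of $MG$ vanishes there, and $MG$ is a polynomial of degree at most $j$. The map $M$ sends $X^{2k}$ to a positive multiple of $s^k$. It is injective, since
$$\int_0^s\frac{MG(y)}{\sqrt{s-y}}\,dy=\pi\int_0^s\frac{G(\sqrt y)}{\sqrt y}\,dy .$$
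This proves (A).

Now put $\varepsilon=h^2$ in (17). By (16), every coefficient of the resulting expansion in $h$ vanishes.

**Order $h^2$.** We get $T_0'(0)=\iint WF^{(1)}(p_0)=0$. By (A), and because $\rho<r$ is arbitrary, the even part of $U$ on $(-r,r)$ is $U_0+U_2X^2$ with constants $U_0,U_2$.

Replace $U$ by $U-U_0-U_2X^2$, $\mu^2$ by $\mu^2+U_2$, and $A_\mu$ by $A_\mu-U_0$, keeping only large $\mu$. This preserves (H), so Sections 4.1 and 4.2 apply again. We may therefore assume that $U$ is odd on $(-r,r)$, and hence that $W$ is odd.

The reflection $X\to-X$ then makes $P(h,\varepsilon)$ and $P(h,-\varepsilon)$ unitarily equivalent. Every $T_k$ is thus even in $\varepsilon$, and (17) reduces to
$$2\pi h\operatorname{Tr}F(P(h,h^2))=\tfrac12T_0''(0)\,h^4+\tfrac12T_1''(0)\,h^6+O(h^8).$$

**Order $h^4$.** We get $T_0''(0)=\iint W^2F^{(2)}(p_0)=0$. By (A) and $U(0)=0$,
$$U^2=Q(X):=c_1X^2+c_2X^4\quad\text{on }(-r,r). \tag{19}$$
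This still allows nonlinear functions such as $X\sqrt{1+X^2}$.

**Order $h^6$.** Expanding (18) to second order in $\varepsilon$ gives
$$0=\tfrac12T_1''(0)=-\frac1{12}\iint\Big[W^2F^{(4)}(p_0)+WW''F^{(3)}(p_0)\Big]dX\,d\xi .$$
The first term integrates to zero, since $M(W^2)$ has degree at most two on $(0,\rho^2)$. By (A), the even function $UU''$ is a polynomial on $(-r,r)$. Hence $R:=U'^2=\frac12Q''-UU''$ is also a polynomial, and we have the polynomial identity
$$Q'^2=4QR .$$

Every complex root of $Q$ is therefore a root of $Q'$. If $c_1c_2\ne0$, the roots $\pm\sqrt{-c_1/c_2}$ are simple, which is a contradiction. If $c_1=0\ne c_2$, oddness gives $U=\pm\sqrt{c_2}\,X|X|$, which is not smooth. So $c_2=0$, and $U$ is linear.

Undoing the replacement made at order $h^2$, we find
$$U=U_0+U_1X+U_2X^2\quad\text{on }(-r,r). \tag{20}$$

### 4.4 Range of the linearizing coordinate

Suppose $r<\infty$. After a reflection, $J=(-r,X_+)$ with $X_+\ge r$. By (20), $U$ is bounded on $(-r,r)$. If $X_+>r$, it is also smooth near $X=r$. In either case $U$ is bounded on $J\cap(-\rho,\rho)$ for some $\rho>r$.

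Apply (11)–(13) with $0<s'<r^2<s<\rho^2$. They give $v(s)-v(s')=(s-s')/2$, and so $v(s)=s/2$. But $J$ omits the interval $(-\sqrt s,-r)$, so $v(s)<s/2$. This contradiction shows that $J=\mathbb R$.

Conversely, suppose $J=\mathbb R$ and (20) holds. For $\mu^2+U_2>0$, completing the square turns $L_\mu$ into a shifted linear oscillator. It is essentially self-adjoint and isotonic.

### 4.5 Ordering parameters and exactly solvable masses

It remains to find all $\sigma\in C^\infty(\mathbb R)$ for which $a\sigma''+b\sigma'^2$ is a polynomial of degree at most two. Each such $\sigma$ defines an oscillator (2) through
$$m=e^{\sigma(X)},\qquad x=\int_0^Xe^{-\sigma/2}\,dX .$$

If $a=b=0$, there is no condition. If $b=0\ne a$, we integrate twice. If $a=0\ne b$, then $\sigma'^2$ is a nonnegative polynomial of degree at most two. It is either strictly positive or the square of an affine function, and in the latter case smoothness makes $\sigma'$ affine.

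If $ab\ne0$, put $\theta=m^{b/a}$. Then
$$\theta''=\frac{b}{a^2}\,U\theta,\qquad\theta>0\ \text{ on }\mathbb R. \tag{21}$$
By Sturm comparison, $bU/a^2$ cannot stay below a negative constant on a half-line. Two possibilities remain.

- The coefficient is a constant $k^2\ge0$. The positive solutions are then the nontrivial nonnegative combinations of $e^{\pm kX}$.
- The coefficient is $k^2(\frac14y^2+\nu-\frac12)$, with $y=k(X-X_1)$ and $k>0$. A positive solution makes the operator $-d^2/dy^2+\frac14y^2+\nu-\frac12$ nonnegative. Its lowest eigenvalue is $\nu$, so $\nu\ge0$.

In the second case with $\nu>0$, the solution
$$D_{-\nu}(y)=\frac{e^{-y^2/4}}{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-yt-t^2/2}\,dt$$
is positive, tends to $0$ at $+\infty$, and tends to $\infty$ at $-\infty$. The positive solutions are therefore the nontrivial nonnegative combinations of $D_{-\nu}(\pm y)$. For $\nu=0$ they are the positive multiples of $D_0=e^{-y^2/4}$, because any solution involving $D_0\int_0^ye^{t^2/2}dt$ changes sign.

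This completes the proof of the main result.

**Theorem 2.** *Fix a mass and an ordering. The following statements are equivalent.*

*(i) For an unbounded set of frequencies $\omega$, some realization is isotonic.*

*(ii) $J=\mathbb R$ and $U=U_0+U_1X+U_2X^2$ with real constants $U_j$.*

*(iii) $J=\mathbb R$ and the mass has the form given in the table, where $C_1,C_2\ge0$ are not both zero.*

| Ordering | Mass |
|---|---|
| $a=b=0$ | arbitrary |
| $a\ne0,\ b=0$ | $\ln m$ is a polynomial in $X$ of degree at most $4$ |
| $a=0,\ b\ne0$ | $(\ln m)'$ is affine in $X$, or is $\pm$ the square root of a strictly positive quadratic polynomial |
| $ab\ne0$, first family | $m=(C_1e^{kX}+C_2e^{-kX})^{a/b}$, with $k\ge0$ |
| $ab\ne0$, second family | $m=[C_1D_{-\nu}(y)+C_2D_{-\nu}(-y)]^{a/b}$, with $y=k(X-X_1)$, $k>0$, $\nu\ge0$ |

*When these statements hold, the realization is unique for every $\omega$ with $\Omega^2:=\omega^2+\hbar^2U_2>0$. Its levels and normalized eigenfunctions are*
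$$E_n=\Big(n+\frac12\Big)\hbar\Omega+\frac{\hbar^2U_0}{2}-\frac{\hbar^4U_1^2}{8\Omega^2}, \tag{22}$$
$$\psi_n=\Big(\frac{m\Omega}{\pi\hbar}\Big)^{1/4}\frac{e^{-Z^2/2}H_n(Z)}{\sqrt{2^nn!}},\qquad Z=\sqrt{\frac\Omega\hbar}\Big(X+\frac{\hbar^2U_1}{2\Omega^2}\Big). \tag{23}$$

The spacing need not be the classical value $\hbar\omega$. In the last family, $\Omega^2=\omega^2+\hbar^2a^2k^4/(4b)$ depends on both the ordering and the nonlinearity.

If (22) equals $(n+\frac12)\hbar\omega$ for infinitely many $\omega$, then $U_2=0$, and hence $U_0=U_1=0$. For $b\ne0$, the equation $U=0$ forces a constant mass. This is immediate if $a=0$. Otherwise it follows from (21), since a positive affine function on $\mathbb R$ is constant. For $b=0\neq a$, it makes $\sigma$ affine in $X$, which means $m=m_0(1+\lambda x)^{-2}$.

**Corollary.** *The spectrum is exactly $(n+\frac12)\hbar\omega$ for an unbounded set of frequencies if and only if $J=\mathbb R$ and one of the following holds: the mass is constant; $a=b=0$; or $b=0$ and $m=m_0(1+\lambda x)^{-2}$.*

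## 5. Isotonicity at one and two frequencies

Now let $J=\mathbb R$, and let $\sigma'$ and $\sigma''$ be bounded. Then $U$ is bounded and the realization is unique. Its eigenvalues differ from $(2n+1)\mu$ by at most $\sup|U|$. If it is isotonic, they must therefore be $(2n+1)\mu+d_\mu$ for a constant $d_\mu$.

Let $L_\mu^0$ be the operator with $U=0$. The Feynman–Kac formula with Mehler's kernel [22] states that
$$\frac{\operatorname{Tr}e^{-tL_\mu}}{\operatorname{Tr}e^{-tL^0_\mu}}=\mathbb E\exp\Big(-\int_0^tU(\xi_s)\,ds\Big), \tag{24}$$
where $\xi_s$, $0\le s\le t$, is the centred Gaussian process with
$$\mathbb E\,\xi_s\xi_{s'}=\frac{\cosh\big(\mu(t-2|s-s'|)\big)}{2\mu\sinh\mu t}.$$
Put $\tau=\mu\tanh\mu t$. The covariance gives
$$\mathbb E\,G(\xi_s)=\langle G\rangle_\tau:=\sqrt{\frac\tau\pi}\int Ge^{-\tau X^2}dX,\qquad 
\mathbb E(\xi_s-\xi_0)^2\le\frac{\tanh(\mu t/2)}{\mu}\le\frac t2. \tag{25}$$

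Define $Y_\mu=t^{-1}\int_0^tU(\xi_s)\,ds-\langle U\rangle_\tau$. It has mean zero and is bounded by $2\sup|U|$, so
$$\ln\mathbb E\,e^{-tY_\mu}=\tfrac12t^2\,\mathbb EY_\mu^2\,(1+O(t)).$$
In the isotonic case the left side of (24) is $e^{-td_\mu}$. Since $t=\tau\mu^{-2}(1+O(\tau^2))$, we obtain
$$\langle U\rangle_\tau-d_\mu=\frac{\tau}{2\mu^2}\,\mathbb EY_\mu^2\,\big(1+O(\tau)\big),\qquad\tau\to0. \tag{26}$$
In particular $d_\mu=\lim_{\tau\to0}\langle U\rangle_\tau$, which does not depend on $\mu$.

Write $\Sigma_\tau^2=\langle U^2\rangle_\tau-\langle U\rangle_\tau^2$. Minkowski's inequality gives $\mathbb EY_\mu^2\le\Sigma_\tau^2$.

### 5.1 Two frequencies

Suppose $\sigma'''$ is also bounded, so that $U$ is Lipschitz. Comparing $Y_\mu$ with $U(\xi_0)-\langle U\rangle_\tau$ by means of (25), we get
$$(\mathbb EY_\mu^2)^{1/2}=\Sigma_\tau+O(\sqrt\tau).$$

Let the operator be isotonic at $\mu_1\ne\mu_2$. We apply (26) to both values with the same $\tau$, and hence with different times $t$. The left sides coincide. Taking square roots of the right sides gives
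$$\Big(\frac1{\mu_1}-\frac1{\mu_2}\Big)\Sigma_\tau=O(\sqrt\tau),$$
so $\Sigma_\tau^2=O(\tau)$. On the other hand, for every $\rho>0$,
$$\Sigma_\tau^2\ge\sqrt{\frac\tau\pi}\;e^{-\tau\rho^2}\min_{k\in\mathbb R}\int_{-\rho}^{\rho}(U-k)^2\,dX .$$
The minimum must vanish for every $\rho$. Hence $U$ is constant.

### 5.2 One frequency

Integration by parts and the Cauchy–Schwarz inequality give
$$\langle\sigma''\rangle_\tau=2\tau\langle X\sigma'\rangle_\tau,\qquad|\langle\sigma''\rangle_\tau|\le\sqrt{2\tau}\,\langle\sigma'^2\rangle_\tau^{1/2}. \tag{27}$$
Suppose $b\ne0$ and $d_\mu=0$. Then $\langle U\rangle_\tau=O(\tau)$ by (26), and so
$$|b|\,\langle\sigma'^2\rangle_\tau\le|a|\sqrt{2\tau}\,\langle\sigma'^2\rangle_\tau^{1/2}+O(\tau).$$
This gives $\langle\sigma'^2\rangle_\tau=O(\tau)$, that is, $\int\sigma'^2e^{-\tau X^2}dX=O(\sqrt\tau)$. Hence $\sigma'=0$.

If $\sigma'\to0$ at $\pm\infty$, then $\langle U\rangle_\tau\to0$ by (27). In that case $d_\mu=0$ holds automatically.

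### 5.3 Masses that are isotonic at a prescribed frequency

Fix $\mu$ and put
$$\Theta=1+\int_{-\infty}^Xe^{-\mu y^2}dy,\qquad U_*=-2(\ln\Theta)''.$$
Then $U_*$ is a nonzero Schwartz function, and $L_\mu^0+U_*$ has the same spectrum as $L_\mu^0$ [13, 14]. For any $(a,b)\ne(0,0)$ we can arrange that $U-U_*$ is constant.

- If $b=0$, take $\sigma=-(2/a)\ln\Theta$. Then $U=U_*$.
- If $a=0$, take $\sigma'=\sqrt{C+U_*/b}$ with $C$ large.
- If $ab\ne0$, choose $C$ so that $G=C+bU_*/a^2>0$. Solve $\theta''=G\theta$ with $\theta(0)=1$ and $\theta'(0)=0$, so that $\theta\ge1$, and take $\sigma=(a/b)\ln\theta$. The function $y=\theta'/\theta$ has the sign of $X$ and obeys $y'=G-y^2$. Hence $y^2\le\sup G$.

In each case $\sigma'$, $\sigma''$ and $\sigma'''$ are bounded. We have proved the following.

**Theorem 3.** *Let $J=\mathbb R$, and let $\sigma'$ and $\sigma''$ be bounded.*

*(a) If $\sigma'''$ is bounded and the oscillator is isotonic at two different frequencies, then $U$ is constant. Consequently $E_n=(n+\frac12)\hbar\omega+\hbar^2U/2$ for every $\omega$.*

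*(b) If $b\ne0$ and the spectrum is $(n+\frac12)\hbar\omega$ at one frequency, then the mass is constant. When $\sigma'\to0$ at $\pm\infty$, isotonicity at one frequency is enough for this conclusion.*

*(c) For every ordering with $(a,b)\ne(0,0)$ and every $\omega$, there is a mass with $\sigma',\sigma'',\sigma'''$ bounded that is isotonic at $\omega$ and at no other frequency. If $b=0$, its spectrum can be taken to be exactly $(n+\frac12)\hbar\omega$.*

Part (c) shows that neither the second frequency in (a) nor the condition $b\neq0$ in (b) can be dropped.

## 6. Non-Hermitian ordering and quantum solvability

When $\eta\ne0$, the operator (4) is symmetric in $L^2(I,m^{2\eta}dx)$, which is the Hilbert space used for it in [1]. Multiplication by $m^\eta$ maps this space unitarily onto $L^2(I,dx)$, preserves $C_c^\infty(I)$, and carries $\hat H$ to $\hat H_{her}$.

The self-adjoint extensions of the two operators therefore correspond one to one and have the same spectra. Theorems 1–3 hold without change for non-Hermitian orderings. In Theorem 2 the normalized eigenfunctions become $m^{-\eta}\psi_n$, with $\psi_n$ given by (23).

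## 7. Conclusion

Classical linearizability does not imply equally spaced quantum levels. Equal spacing for an unbounded set of frequencies holds exactly when every classical motion is periodic and the ordering potential is at most quadratic. Unless $a=b=0$, this leaves only the finite dimensional families of Theorem 2, all of which are solvable in Hermite functions. The oscillators (3) fail the first condition, and no ordering or boundary condition makes them isotonic at any frequency.

For masses with bounded logarithmic derivatives, two frequencies decide the question. We have not determined whether finitely many frequencies suffice without such a bound.

## Appendix A. Classical dynamics of the oscillators

Let $g(0)=0$ in (1), and put $m=m_0\exp(2\int_0^xf)$. The condition in (1) reads $d(\sqrt m\,g)/dx=\omega^2\sqrt m$. Hence $g=\omega^2X/\sqrt m$, and (1) is the equation of motion of (2). Moreover [2],
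$$\ddot X=\sqrt m\,(\ddot x+f\dot x^2)=-\omega^2X .$$
A motion of amplitude $\rho$ stays in $I$ exactly when $[-\rho,\rho]\subset J$. Thus $J=\mathbb R$ means that all motions are periodic.

Every periodic motion crosses $X=0$. Our standing assumption that $I$ contains an equilibrium therefore excludes only equations that have no periodic motion in $I$.

## Appendix B. Quantum solvability of other isochronous oscillators

We settle, at every frequency, the remaining examples of [3] that were considered in [1] and have a regular equilibrium.

**(1) $m=(1+\lambda^2x^2)^{-1}$.** Here $\lambda x=\sinh\lambda X$, $J=\mathbb R$, and
$$U=4b\lambda^2-2(a+2b)\lambda^2\operatorname{sech}^2\lambda X .$$
If $a+2b=0$, the levels are $(n+\frac12)\hbar\omega+2b\hbar^2\lambda^2$. Otherwise $\langle U\rangle_\tau-4b\lambda^2$ has exact order $\sqrt\tau$, whereas (26) requires $O(\tau)$. The oscillator is isotonic if and only if $a+2b=0$.

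**(2) $m=(1-\lambda^2x^2)^{-3}$ and $m=(2-\lambda x)^2/[4(1-\lambda x)^3]$.** For both masses $J=\mathbb R$. The first equals $(1+\lambda^2X^2)^3$. The second equals $e^{4y}\cosh^2y$, where $\lambda X=2\sinh y$. In both cases $\sigma'=O(|X|^{-1})$ and $\sigma''=O(X^{-2})$, so Theorem 3(b) excludes $b\ne0$.

Let $b=0$. Since $U\in L^2$, equation (26) requires $\langle U\rangle_\tau=O(\tau^{3/2})$. By (27), $\langle U\rangle_\tau=2a\tau\langle X\sigma'\rangle_\tau$. The limits of $X\sigma'$ at the two ends are $6,6$ for the first mass and $6,-2$ for the second. So $\langle X\sigma'\rangle_\tau$ tends to $6$ or to $2$, which forces $a=0$. These oscillators are isotonic if and only if $a=b=0$.

**(3) $m=(1+\lambda^2x^2)^{-3}$.** Here $J=(-1/|\lambda|,1/|\lambda|)$ and $m=(1-\lambda^2X^2)^3$. If $z$ is the distance to the nearer endpoint, then $U=(9b-3a)z^{-2}+O(z^{-1})$. For $9b-3a<-\frac14$, no realization is bounded below.

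Otherwise, for large $\Lambda$, delete the two points with $z=\Lambda^{-3/5}$. We use the refined Hardy inequality
$$-\frac{d^2}{dz^2}-\frac1{4z^2}\ge\frac1{4z^2\ln^2z}\quad\text{on }C_c^\infty(0,1),$$
which follows from the positive solution $\sqrt{z|\ln z|}$ of the corresponding equation. It shows that the two end pieces have no level below $\Lambda$. On the middle piece $U\ge-C\Lambda^{6/5}$, so that piece has $O(\Lambda^{3/5})$ levels below $\Lambda$. By (7), $N(\Lambda)=o(\Lambda)$. This oscillator is never isotonic.

The power law masses $m\propto x^{2\nu}$ on $x>0$ have no equilibrium inside their interval and lie outside our classification. They give $U\propto X^{-2}$, the familiar inverse square potential; see [23] for $m\propto1/x$.
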